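# Interpolation costs one exponential sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koiran and Perifel proved that a family of polynomials which can be evaluated at integer points in the counting hierarchy has small arithmetic circuits, provided $\mathsf{VP}^0=\mathsf{VNP}^0$. We prove an unconditional, level-by-level form of this theorem over $\mathbb C$. A family that can be evaluated in $\mathsf{P/poly}$ lies in $\mathsf{VNP}_{\rm nb}$, and a family that can be evaluated at level $k$ of the counting hierarchy is a $(k+1)$-fold nested exponential sum. Exponential products and limits each cost at most two further sums. It follows that, up to substitution of constants, nested sums describe exactly the families of Koiran and Perifel, and that the hierarchy of nested sums collapses if and only if $\mathsf{CH/poly}$ does. We also give a family whose values have polynomial-time computable bits but which is as hard as the permanent for arithmetic circuits.

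## 1. Introduction

All families $(f_n)$ have polynomially many variables. Circuits are division-free and may use arbitrary complex constants, except in classes with a superscript $0$, where the only constant is $1$. We write $L(f)$ for circuit size. Following Malod [Mal], $\mathsf{VP}_{\rm nb}$ consists of the families with polynomial-size circuits, with no bound on the degree. The class $\mathsf{VNP}_{\rm nb}$ consists of their *exponential sums* $\sum_{e\in\{0,1\}^{m}}g_n(x,e)$.

Let $\mathsf C_0\mathsf P=\mathsf P$ and $\mathsf C_{k+1}\mathsf P=\mathsf{PP}^{\mathsf C_k\mathsf P}$, and put
$$\mathsf B_k=\mathsf P^{\mathsf C_k\mathsf P}/\mathsf{poly}.$$
Thus $\mathsf B_0=\mathsf{P/poly}$ and $\bigcup_k\mathsf B_k=\mathsf{CH/poly}$.

As in [KP, Definition 7], a family of integer polynomials is *evaluable in* a Boolean class if:

- its degrees and coefficient bit sizes are at most $2^{\mathrm{poly}(n)}$; and
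- the sign and the $j$-th bit of $f_n(i)$ can be computed in that class, given $n$ in unary and the integer point $i$ and the index $j$ in binary.

### 1.1 Previous results

**Theorem** (Koiran and Perifel [KP, Theorem 3]). *If $(f_n)$ is evaluable in $\mathsf{CH/poly}$ and $\mathsf{VP}^0=\mathsf{VNP}^0$, then $(f_n)\in\mathsf{VP}^0_{\rm nb}$.*

The proof builds on [ABKM, Bü09]. With arbitrary constants it needs the generalized Riemann hypothesis (GRH) [KP, Remark 4]. The theorem has been extended in two ways.

- Bürgisser [Bü26] named the underlying class $\mathsf{VCH}^0$ and proved a uniform version. He applied it to the resultant, which Andrews, Garg and Schost [AGS] had placed in the counting hierarchy.
- Bhattacharjee, Bläser, Dutta and Mukherjee [BBDM] proved a subexponential version for the linear counting hierarchy. Their hypothesis is that summing $2^{O(n)}$ values of a constant-free circuit of size $m$ costs $2^{o(n)}\mathrm{poly}(m)$.

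All these results use their hypothesis to collapse a Boolean counting hierarchy. Without a hypothesis, the argument of [KP] shows only that the coefficients of $f_n$ are computable at some higher level of $\mathsf{CH/poly}$. In terms of sums, the best unconditional bound I know is membership in $\mathsf{VPSPACE}$, which allows polynomially many nested summations [Poi].

A recent preprint [Cl] announces $\mathsf{VP}\ne\mathsf{VNP}$ over every field, with a lower bound $n^{\Omega((\log n)^{1/3})}$ for the permanent (as reported in [HV, §10]). If it is correct, the hypothesis of the Koiran–Perifel theorem is false, so a useful version must be unconditional or quantitative. None of our proofs uses [Cl].

### 1.2 New results

Let $\mathsf{V\Delta}_0=\mathsf{VP}_{\rm nb}$. Let $\mathsf{V\Sigma}_{k}$ consist of the exponential sums of $\mathsf{V\Delta}_{k-1}$ families. Let $\mathsf{V\Delta}_k$ consist of the families computed by polynomial-size circuits that may use such sums as gates. Section 2 gives the formal definition. In particular, $\mathsf{V\Sigma}_1=\mathsf{VNP}_{\rm nb}$. Put $\mathsf{V\Sigma H}=\bigcup_k\mathsf{V\Sigma}_k$.

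A bar denotes the border class: each $f_n$ is a coefficientwise limit of polynomials obeying the same size bound.

**Theorem 1 (main theorem).**

(a) *Every family evaluable in $\mathsf B_k$ lies in $\mathsf{V\Sigma}_{k+1}$. In particular, every family evaluable in $\mathsf{P/poly}$ lies in $\mathsf{VNP}_{\rm nb}$.*

(b) *Let $k\ge1$, and let $f_n\in\mathbb C[x_1,\dots,x_\nu]$ have degree at most $D=2^{\mathrm{poly}(n)}$. Suppose some $\mathsf{V\Sigma}_k$ family takes the value $f_n(i)$ at the binary digits of $i$, for every $i\in\{0,\dots,D\}^\nu$. Then $(f_n)\in\mathsf{V\Sigma}_k$.*

The key step is that a Lagrange basis polynomial of exponential degree is a *single* exponential sum. For example, the Pochhammer–Wilkinson polynomial $\prod_{i=1}^m(x-i)$ is one exponential sum of total size $O(\log m)$.

**Theorem 2 (products and limits).** *Exponential products $\prod_{e\in\{0,1\}^m}g_n(x,e)$ of $\mathsf{V\Delta}_k$ families lie in $\mathsf{V\Sigma}_{k+2}$. Moreover, $\overline{\mathsf{V\Delta}_k}\subseteq\mathsf{V\Sigma}_{k+2}$. In particular, $\overline{\mathsf{VP}}\subseteq\mathsf{V\Sigma}_2$ and $\overline{\mathsf{VNP}}\subseteq\mathsf{V\Sigma}_3$.*

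The first statement is an unconditional form of the passage from sums to products in [KP, Theorem 5].

**Theorem 3 (characterization).** *For a family $(f_n)$ of complex polynomials, the following are equivalent.*

1. *$f_n(x)=F_n(x,\gamma_n)$ for a family $(F_n)$ evaluable in $\mathsf{CH/poly}$ and complex tuples $\gamma_n$.*
2. *For some such $(F_n)$, each $f_n$ is a limit of polynomials $F_n(x,\gamma)$.*
3. *$(f_n)\in\overline{\mathsf{V\Delta}_k}$ for some $k$.*
4. *$(f_n)\in\mathsf{V\Sigma H}$.*

**Theorem 4 (the sums are needed).**

(a) *If $\mathsf{V\Sigma H}=\mathsf{V\Sigma}_k$, then $\mathsf{CH/poly}=\mathsf B_{k+2}$. If $\mathsf{CH/poly}=\mathsf B_k$, then $\mathsf{V\Sigma H}=\mathsf{V\Sigma}_{k+1}$.*

(b) *There is a family $(Q_n)$ of degree $2n$, evaluable in $\mathsf P$, with $L(\mathrm{per}_n)=O(n^2L(Q_n)+n^5)$.*

Koiran and Perifel formalize a question of Papadimitriou by asking whether every family evaluable in $\mathsf P$ has polynomial-size circuits. They show that a negative answer implies $\mathsf{VP}^0\ne\mathsf{VNP}^0$ [KP, Theorem 8]. Theorem 4(b) goes in the other direction: $\mathsf{VP}\neq\mathsf{VNP}$ over $\mathbb C$ implies a negative answer. Granting [Cl], this settles the formalized question, and the one sum in the case $k=0$ of Theorem 1(a) cannot be removed.

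**Corollary 5 (circuit size, without GRH).** *Suppose that every exponential sum of size at most $s$ has a circuit of size at most $\sigma(s)$, where $\sigma$ is nondecreasing. Put $\hat\sigma(s)=s\sigma(s)$. Every family evaluable in $\mathsf B_k$ satisfies*
$$L(f_n)\le\hat\sigma^{\circ(k+1)}(\mathrm{poly}(n)).$$

So a quasipolynomial $\sigma$ gives quasipolynomial circuits for every family evaluable in $\mathsf{CH/poly}$. Even $\sigma(s)=2^{s^{o(1)}}$ gives circuits of size $2^{n^{o(1)}}$ for families evaluable in $\mathsf{P/poly}$. The method of [KP] composes the bound with itself and gives nothing in that range.

**Corollary 6 (a Boolean-to-algebraic transfer).** *If $\mathsf{PP}\subseteq\mathsf{P/poly}$, then $\mathsf{VNP}_{\rm nb}$ is closed under exponential products and limits, and $\overline{\mathsf{VNP}}=\mathsf{VNP}$.*

**Scope.** Theorem 1 uses constants, so it does not formally contain the constant-free statement of [KP]. Some constants are unavoidable unless $\mathsf{CH}\subseteq\oplus\mathsf{P/poly}$ (Remark 6.3). The hypothesis of Corollary 5 concerns sums of unbounded degree rather than the permanent. The coefficients of $Q_n$ are exponentially long, as the definition in [KP] permits. We do not settle the version of Papadimitriou's question in which the whole value must be printed in polynomial time.

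Approximate polynomial satisfiability and related geometric problems were recently placed in $\mathsf{CH}$ [APS1, APS2, Chow], so I claim no priority for the general principle that limits can be handled in the counting hierarchy. Theorem 2 gives an exact formula with two extra sums for an arbitrary complex limit point. Its proof does not use those papers.

## 2. Programs and blocks

Throughout, $k$ is fixed, and $[y^a]g$ denotes the coefficient of $y^a$ in $g$.

A *program of depth $0$* is a circuit. Its size is its number of gates, including an input gate for each variable. For $k\ge1$, a *$k$-block* is an expression
$$S(x)=\sum_{e\in\{0,1\}^m}[y_1^{a_1}\cdots y_l^{a_l}]\,g(x,e,y),$$
where $g$ is given by a program of depth $k-1$. The size of the block is the size of that program, plus $m$, plus the total bit length of the $a_i$.

A *program of depth $k$* is a circuit that may also contain gates applying a $k$-block to the values of earlier gates. Each such gate is charged the size of its block. A $k$-block can be viewed as a program of depth $k$, and a program of depth $k$ as a $(k+1)$-block.

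A program or block is *pure* if it contains no coefficient extraction. The class $\mathsf{V\Sigma}_k$ consists of the families with pure $k$-blocks of polynomial size. The class $\mathsf{V\Delta}_k$ consists of those with pure depth-$k$ programs of polynomial size. In Corollary 5, an exponential sum of size $s$ means a pure $1$-block of size $s$.

A program or block is *tame* if its only constants are $1$ and $1/M!$, for a single integer $M$. For families we require $\log M$ to be polynomially bounded. In each construction below, one sufficiently large $M$ is used throughout.

**Lemma 2.1.** *Let $f$ be computed by a program or block of size $s$.*

(a) *$\deg f<2^s$. If the only constant is $1$, the sum $\|f\|_1$ of the absolute values of the coefficients is at most $2^{2^s}$.*

(b) *Over $\mathbb C$, the program or block can be made pure, with the same $k$ and size $\mathrm{poly}(s)$.*

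*Proof.* (a) Replacing other constants by variables, we may assume that the only constant is $1$. Put $\theta(f)=\max(1,\deg f,\log_2\|f\|_1)$. Inputs have $\theta=1$, and an arithmetic gate at most doubles the largest $\theta$ so far. For a block, $\theta(S)\le\theta(g)+m$. A gate applying $S$ multiplies the largest $\theta$ by at most $2\theta(S)$. Induction gives $\theta(f)\le2^{s-1}$.

(b) Let $\zeta$ be a primitive $2^s$-th root of unity. If $a<2^s$ and $\deg_y g<2^s$, then
$$[y^a]g=2^{-s}\sum_{0\le j<2^s}(\zeta^{-a})^{j}\,g(\zeta^j).\tag{1}$$
Powers are computed from the bits $j_b$ of the exponent by
$$z^j=\prod_b\bigl(1-j_b+j_bz^{2^b}\bigr).\tag{2}$$
Apply (1) to each extraction, and merge the new sums with the sum of the block. ∎

We may therefore use coefficient extraction freely.

**Lemma 2.2.** *Each of the following operations turns $k$-blocks into a $k$-block. It needs no new constant other than $1$, and the resulting size is polynomial in the total size of the data.*

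- *Multiplying any number of blocks.*
- *Substituting circuits for free variables.*
- *Summing over Boolean values of some free variables.*
- *Extracting a coefficient with respect to some free variables.*

*Proof.* Rename bound variables so that they are all distinct. A product of sums, or of coefficients, in disjoint bound variables is the sum, or the coefficient, of the product. Substitution for free variables commutes with both operations. Sums and extractions in distinct variables commute with each other. ∎

Integer parameters are always given to a block by their binary digits, and the block need only be correct on the stated range. Polynomial-time functions of such parameters are computed by arithmetizing Boolean circuits. We can therefore use parameters as exponents, by (2). We can also sum over any range defined by a polynomial-time condition, by multiplying by its indicator.

Lemma 2.2 does not allow one to substitute a block into a block, or to raise a block to an exponential power. Those operations give a program of depth $k$.

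## 3. Interpolation with one sum

For $0\le i\le D$ put
$$\lambda_i(x)=\binom xi\binom{D-x}{D-i}.$$
This polynomial has degree $D$, equals $1$ at $i$, and vanishes at the other points of $\{0,\dots,D\}$. So the $\lambda_i$ form the Lagrange basis.

**Proposition 3.1.** *Let $M\ge2D\ge2$. Each of the following is a tame $1$-block of size $\mathrm{poly}(\log M)$, with $a,b,m,i$ as binary parameters.*

1. *$\binom ab$, $a!$ and $1/a!$ for $0\le a,b\le M$, and $1/a$ for $1\le a\le M$.*
2. *$E_D(x)=\sum_{a=0}^Dx^a/a!$.*
3. *The polynomials $\binom xm$ and $\lambda_i(x)$, for $0\le m,i\le D$.*

*Proof.* For item 1, use successively
$$\binom ab=[y^M]\,y^{M-b}(1+y)^a,\qquad a!=\sum_{j=0}^a(-1)^{a-j}\binom aj j^a,$$
$$\frac1{a!}=\frac1{M!}\binom Ma(M-a)!,\qquad \frac1a=(a-1)!\cdot\frac1{a!}.$$
The second identity counts surjections of an $a$-element set onto itself by inclusion–exclusion, with $0^0=1$. Each step uses only the operations of Lemma 2.2, so each result is a $1$-block. Item 2 follows in the same way.

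For item 3 we prove the following variant of Schlömilch's formula for Stirling numbers of the first kind (see [Com, Chapter 5]):
$$\binom xm=\sum_{0\le j\le l\le h\le m}(-1)^j\binom{m+h}h\binom hl\binom lj\,\frac{(x+1+j)^{m+l}}{(m+l)!}.\tag{3}$$
Both sides are polynomials in $x$, so we may assume $x\in\mathbb N$. Put $\phi=(e^t-1)/t$. The substitution $z=e^t-1$ gives
$$\binom xm=\operatorname*{Res}_{z=0}\frac{(1+z)^x\,dz}{z^{m+1}}=\operatorname*{Res}_{t=0}\frac{e^{(x+1)t}\,dt}{(e^t-1)^{m+1}}=[t^m]\,e^{(x+1)t}\phi^{-m-1}.$$
Since $1-\phi$ has constant term zero,
$$\phi^{-m-1}\equiv\sum_{h=0}^m\binom{m+h}h(1-\phi)^h\pmod{t^{m+1}}.$$
Applying the binomial theorem twice gives
$$(1-\phi)^h=\sum_{0\le j\le l\le h}(-1)^j\binom hl\binom lj\,t^{-l}e^{jt}.$$
Finally, $[t^m]\,t^{-l}e^{(x+1+j)t}=(x+1+j)^{m+l}/(m+l)!$. This proves (3).

The summand in (3) is a product of four $1$-blocks from item 1 and a polynomial computed by a small circuit. By Lemma 2.2, $\binom xm$ is a $1$-block, and hence so is $\lambda_i(x)$. ∎

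This construction uses a bounded number of indices, each of $O(\log M)$ bits. It performs a bounded number of additions, subtractions and comparisons of indices, and of powerings (2). Each of these costs $O(\log M)$ gates. The extractions can be removed by (1) with a root of unity of order $O(M)$. Taking $M=2m$ shows that $\prod_{i=1}^m(x-i)=m!\binom{x-1}m$ is a pure $1$-block of size $O(\log m)$, as claimed in the introduction.

**Lemma 3.2.** *The characteristic function of a language in $\mathsf B_k$ is computed on $\{0,1\}^n$ by tame programs of depth $k$ and polynomial size.*

*Proof.* For $k=0$, arithmetize the Boolean circuits.

Assume the statement for $k$, and let $A\in\mathsf C_{k+1}\mathsf P$. There is a language $A'\in\mathsf P^{\mathsf C_k\mathsf P}$ such that $x\in A$ if and only if
$$S(x)=\#\{e\in\{0,1\}^m:(x,e)\in A'\}>2^{m-1},$$
where $m$ is polynomial in $|x|$. By induction, $S$ is a $(k+1)$-block. With $D=2^m$, the polynomial $\Theta=\sum_{D/2<i\le D}\lambda_i$ is a $1$-block. So $\Theta(S(x))$ is a program of depth $k+1$, and it computes the characteristic function of $A$.

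A language in $\mathsf B_{k+1}$ has polynomial-size Boolean circuits with oracle gates for one such $A$. Arithmetize these circuits, using the program above at the oracle gates. ∎

**Proof of Theorem 1.** For (b), Lagrange interpolation gives
$$f_n(x)=\sum_{i\in\{0,\dots,D\}^\nu}f_n(i)\,\lambda_{i_1}(x_1)\cdots\lambda_{i_\nu}(x_\nu).$$
By hypothesis $f_n(i)$ is a $k$-block in the digits of $i$. The other factors are $1$-blocks by Proposition 3.1. Lemmas 2.2 and 2.1(b) finish the proof.

For (a), the values of $f_n$ on this grid have at most $2^{q(n)}$ bits, for some polynomial $q$. Write
$$f_n(i)=\sum_{0\le j<2^{q(n)}}\operatorname{sign}(f_n(i))\cdot\operatorname{bit}_j(|f_n(i)|)\cdot2^j.$$
By Lemma 3.2 and (2), the summand has a program of depth $k$. So $f_n(i)$ is a $(k+1)$-block, and (b) applies. ∎

**Proof of Corollary 5.** In a pure $j$-block of size $s$, replace each innermost block by a circuit of size at most $\sigma(s)$. The result is a pure $(j-1)$-block, or a circuit if $j=1$, of size at most $s\sigma(s)$. Do this $k+1$ times to the block given by Theorem 1(a). ∎

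## 4. Norms cost two sums

Let $B$ be a polynomial ring over $\mathbb C$, and let $\alpha=(\alpha_1,\dots,\alpha_r)$. Consider
$$p_i=\alpha_i^d-q_i(\alpha),\qquad q_i\in B[\alpha],\quad\deg_\alpha q_i<d\qquad(1\le i\le r).$$
The leading terms $\alpha_i^d$ are monic and pairwise coprime. Hence $B[\alpha]/(p_1,\dots,p_r)$ is a free $B$-module of rank $N=d^r$, with basis the monomials of degree less than $d$ in each $\alpha_i$.

For $h\in B[\alpha]$, let $\operatorname{Tr}(h)$ and $\operatorname{Nm}(h)$ be the trace and determinant of multiplication by $h$. They commute with specializing the variables of $B$ to complex numbers. After such a specialization,
$$\operatorname{Tr}(h)=\sum_\beta h(\beta),\qquad\operatorname{Nm}(h)=\prod_\beta h(\beta),\tag{4}$$
where $\beta$ runs over the $N$ common zeros of the $p_i$, with multiplicity [CLO, Chapter 4, §2].

We need a classical residue formula (see [CDS]), and include a proof. Write $\mathbf 1=(1,\dots,1)$ and $J=\det(\partial p_i/\partial\alpha_l)$, and define
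$$\rho(g)=\sum_{\mu\in\mathbb N^r}[\alpha^{d\mu+(d-1)\mathbf 1}]\;g\,q_1^{\mu_1}\cdots q_r^{\mu_r}.$$
Comparing degrees shows that the term indexed by $\mu$ vanishes unless
$$|\mu|\le\deg_\alpha g-r(d-1).\tag{5}$$

**Lemma 4.1.** $\operatorname{Tr}(g)=\rho(gJ)$.

*Proof.* Both sides are polynomials in the coefficients of $g$ and of the $q_i$. So it suffices to treat complex coefficients with every $q_i$ close to the constant $1$. Then there are $N$ distinct zeros, and the ideal $(p)=(p_1,\dots,p_r)$ is radical.

Shifting the index $\mu_i$ shows that $\rho(\alpha_i^dg)=\rho(q_ig)$ for every $g$. Thus $\rho$ vanishes on $(p)$.

For a zero $\beta$, write $p_i=\sum_lm_{il}(\alpha)(\alpha_l-\beta_l)$, where $m_{il}$ is $\delta_{il}\alpha_i^{d-1}$ plus terms of degree less than $d-1$. Let $b_\beta=\det(m_{il})$. Then $b_\beta$ is $\alpha^{(d-1)\mathbf 1}$ plus terms of lower degree, so $\rho(b_\beta)=1$ by (5).

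By Cramer's rule, $(\alpha_l-\beta_l)b_\beta\in(p)$ for all $l$. Hence $\rho(gb_\beta)=g(\beta)$, and $b_\beta$ vanishes at every other zero. Also $b_\beta(\beta)=J(\beta)$. Therefore $J\equiv\sum_\beta b_\beta$ modulo $(p)$, and $\rho(gJ)=\sum_\beta g(\beta)$. ∎

**Proposition 4.2.** *Suppose $h,q_1,\dots,q_r$ have programs of depth $k$ and total size $s$. Then $\operatorname{Nm}(h)$ is a $(k+2)$-block of size $\mathrm{poly}(s,\log d)$. Its only additional constants are $1$ and $1/M!$, where $M=2N$.*

*Proof.* Let $K$ be the least power of two exceeding $N2^s$. We have
$$J=[\eta^r]\det\bigl(p_i(\alpha+\eta e_l)-p_i(\alpha)\bigr)_{i,l},$$
where $e_l$ is the $l$-th unit vector. We also have
$$\prod_{b<\log_2K}\bigl(\alpha_i^{d2^b}+q_i^{2^b}\bigr)=\sum_{0\le a<K}\alpha_i^{d(K-1-a)}q_i^{a}.$$
For $j\le N$, condition (5) shows that only indices with $|\mu|<K$ contribute to $\rho(h^jJ)$. Lemma 4.1 therefore gives
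$$\operatorname{Tr}(h^j)=[\eta^r\alpha^{(dK-1)\mathbf 1}]\;h^j\,\det\bigl(p_i(\alpha+\eta e_l)-p_i(\alpha)\bigr)\prod_{i=1}^r\prod_{b<\log_2K}\bigl(\alpha_i^{d2^b}+q_i^{2^b}\bigr).$$
Determinants have constant-free, division-free circuits of polynomial size [Ber]. So the right side is a $(k+1)$-block with binary parameter $j$. By Proposition 3.1 and Lemma 2.2, the polynomial
$$\Lambda(t)=\sum_{j=1}^N\frac{(-1)^{j-1}}{j}\operatorname{Tr}(h^j)\,t^j$$
is also a $(k+1)$-block.

For an $N\times N$ matrix $H$, we have $\det(1+tH)=\exp\operatorname{Tr}\log(1+tH)$ as formal power series. Taking the coefficient of $t^N$ gives
$$\operatorname{Nm}(h)=[t^N]\,E_N(\Lambda(t)).$$
Since $E_N$ is a $1$-block, $E_N(\Lambda(t))$ is a program of depth $k+1$. Its coefficient is a $(k+2)$-block. ∎

Taking $p_i=\alpha_i^2-\alpha_i$ gives $\operatorname{Nm}(g(x,\alpha))=\prod_{e\in\{0,1\}^r}g(x,e)$. This proves the statement about products in Theorem 2.

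## 5. Limits cost two sums

We show that every limit point is, up to a scalar, one coefficient of one norm. The deformation in Step 4 is in the style of Canny's generalized characteristic polynomial [Can], which is also used in [AGS, Bü26].

**Proposition 5.1.** *Let $F(x_1,\dots,x_n,\alpha_1,\dots,\alpha_t)$ have a program of depth $k$ and size $s$ whose only constant is $1$. Let $f$ be a limit of polynomials $F(x,\gamma)$ with $\gamma\in\mathbb C^t$.*

*Then for some $\kappa\ne0$, the polynomial $\kappa f$ is a $(k+2)$-block of size $\mathrm{poly}(s)$. Its only constants are $1$, a number $1/M!$ with $\log M\le\mathrm{poly}(s)$, and the values of $f$ at no more than $s+1$ integer points of bit size $\mathrm{poly}(s)$.*

*Proof.* Put $D=2^s$, and let $W$ be the space of polynomials in $x$ of degree at most $D$. Define $\Phi:\mathbb C^t\to W$ by $\Phi(\alpha)=F(\cdot,\alpha)$. Let $X$ be the Zariski closure of its image. Then $X$ is irreducible and contains $f$. Put $r=\dim X\le s$. If $r=0$, then $f=F(x,0)$ and we are done, so assume $r\ge1$.

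We repeatedly use the fact that a nonzero polynomial of degree at most $E$ has a nonroot with coordinates in $\{0,\dots,E\}$.

**Step 1: reduce to $t=r$.** Some $r\times r$ minor of the Jacobian matrix of $\Phi$ is nonzero at a point of $\{0,\dots,rD\}^t$. Fix the $t-r$ variables that do not index this minor to their values at that point. The closure of the image of the restricted map has dimension $r$, so it is still $X$. The fixed integers can be built from $1$ with $\mathrm{poly}(s)$ gates.

Now $\deg X\le D^r$. Indeed, a generic affine subspace of codimension $r$ meets $X$ in $\deg X$ points, all in the image of $\Phi$. Its preimage is defined by $r$ equations of degree at most $D$. By Bézout's inequality [Hei], the preimage has at most $D^r$ irreducible components, and each maps to a single point.

**Step 2: choose a finite projection.** Let $X_\infty\subseteq\mathbb P(W)$ be the part at infinity of the projective closure of $X$. It has dimension $r-1$. By Bézout's inequality, each of its linear sections has at most $D^r$ irreducible components.

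Choose $a_1,\dots,a_r\in\{0,\dots,D^{r+1}\}^n$ successively, as follows. In each component of
$$X_\infty\cap\{g:g(a_1)=\dots=g(a_{i-1})=0\},$$
pick a point, represented by a nonzero polynomial. Let $a_i$ be a nonroot of the product of these polynomials. Each step lowers the dimension of a nonempty section, so the section is empty after $r$ steps.

A linear projection whose center misses the projective closure is finite. Hence
$$\pi:X\to\mathbb C^r,\qquad\pi(g)=\bigl(g(a_i)-f(a_i)\bigr)_{1\le i\le r}$$
is finite and surjective, and $\pi(f)=0$. The map $G=\pi\circ\Phi:\mathbb C^r\to\mathbb C^r$ is therefore dominant. So its Jacobian determinant is nonzero on a dense open set $U$.

**Step 3: define a hypersurface.** Let $\mathcal L$ be the vector space of affine-linear functions on $W$. The variety
$$I=\{(g,\ell)\in X\times\mathcal L:\ell(g)=0\}\cong X\times W^*$$
is irreducible of dimension $r+\dim\mathcal L-1$. Since $\pi$ is finite, the image of $I$ under $\pi\times\mathrm{id}$ is a closed irreducible hypersurface of $\mathbb C^r\times\mathcal L$. Let $P(c,\ell)$ be its irreducible equation.

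The zero set of $P(0,\ell)$ is the finite union of the hyperplanes $\{\ell:\ell(g)=0\}$ with $g\in\pi^{-1}(0)$. Consequently,
$$P(0,\ell)\text{ is nonzero and divisible by the linear form }\ell\mapsto\ell(f).\tag{6}$$

**Step 4: find a norm whose leading coefficient is divisible by $P$.** Put $d=D+1$ and $N=d^r$. With new variables $u,c_1,\dots,c_r$, let
$$p_i=\alpha_i^d-u\bigl(G_i(\alpha)-c_i\bigr),\qquad R(u,c,\ell)=\operatorname{Nm}\bigl(\ell(\Phi(\alpha))\bigr).$$
The polynomial $R$ is nonzero, since $R(u,c,1)=1$. Let $v=\deg_uR$ and $R_0=[u^v]R$. We claim that $P$ divides $R_0$.

Take $\gamma\in U$, put $c=G(\gamma)$, and take $\ell$ with $\ell(\Phi(\gamma))=0$. Apply the implicit function theorem to the equations $G_i(\alpha)-c_i=u^{-1}\alpha_i^d$. It gives common zeros $\beta(u)$ of the $p_i$ with $\beta(u)\to\gamma$ as $u\to\infty$.

The affine functions $\ell_u=\ell-\ell(\Phi(\beta(u)))$ tend to $\ell$. By (4), $R(u,c,\ell_u)=0$. Hence
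$$R_0(c,\ell)=\lim_{u\to\infty}u^{-v}R(u,c,\ell_u)=0.$$
The pairs $(\Phi(\gamma),\ell)$ considered here are dense in $I$. So $R_0$ vanishes on the hypersurface $P=0$, which proves the claim.

**Step 5: specialize to $c=0$.** Divide $R_0$ by the largest power of $c_1$ that divides it, and set $c_1=0$. Repeat with $c_2,\dots,c_r$. The result is a nonzero coefficient
$$R_1(\ell)=[u^vc^\mu]R.$$
This procedure is multiplicative, and it sends $P$ to $P(0,\ell)$. By (6), $\ell(f)$ divides $R_1$.

By (4), for all complex $u,c$, the form $R(u,c,\cdot)$ is a product of $N$ linear forms on $\mathcal L$. Such products, together with $0$, form a closed cone: their projectivization is the image of a product of projective spaces under a morphism. Each step from $R$ to $R_1$ is a limit of scalar multiples. So $R_1$ is also a product of $N$ linear forms. Write
$$R_1(\ell)=\ell(f)^m\,Y(\ell),\qquad m\ge1,$$
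where no linear factor of $Y$ is proportional to $\ell(f)$.

**Step 6: read off $f$.** Write $\ell=\ell_0+\ell'$, with $\ell_0\in\mathbb C$ and $\ell'\in W^*$. Each linear factor of $Y$ has the form $\tau\ell_0+\ell'(g)$, with $\tau\in\mathbb C$, $g\in W$ and $g-\tau f\ne0$. Choose $a_0\in\{0,\dots,ND\}^n$ at which none of these polynomials $g-\tau f$ vanishes. Define $\ell^*\in\mathcal L$ by $\ell^*(w)=w(a_0)-f(a_0)$. The factor above takes the value $(g-\tau f)(a_0)$ at $\ell^*$, so $Y(\ell^*)\ne0$.

With new variables $T,z$, substitute the affine function
$$\ell(w)=\ell^*(w)+T+z\,w(x).$$
Then $\ell(f)=T+zf(x)$, and
$$R_1=(T+zf(x))^m\bigl(Y(\ell^*)+\text{terms of positive degree in }T,z\bigr).$$
With $\kappa=mY(\ell^*)\ne0$, we obtain
$$\kappa f(x)=[u^vc^\mu T^{m-1}z]\;\operatorname{Nm}\bigl(F(a_0,\alpha)-f(a_0)+T+zF(x,\alpha)\bigr).\tag{7}$$

By Proposition 4.2, this norm is a $(k+2)$-block of size $\mathrm{poly}(s)$. Its constants are $1$, $1/(2N)!$ and $f(a_0),\dots,f(a_r)$. Its coefficient of $u^vc^\mu T^m$ is nonzero, so $v,\mu,m$ have $\mathrm{poly}(s)$ bits by Lemma 2.1(a). Lemma 2.2 applied to (7) completes the proof. ∎

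**Proof of Theorem 2.** Products were treated in Section 4. Let $(f_n)\in\overline{\mathsf{V\Delta}_k}$. Up to the values of their constants, there are finitely many programs of a given size in the variables of $f_n$. So $f_n$ is a limit of programs of a single shape. Replace the constants of that shape by variables $\alpha$, apply Proposition 5.1, and multiply by $1/\kappa$. Lemma 2.1(b) makes the result pure. ∎

## 6. Back to Boolean complexity

As in [ABKM], we evaluate programs modulo primes.

**Lemma 6.1.** *Given a prime $p$ in binary, a pure depth-$k$ program over $\mathbb F_p$, and an input over $\mathbb F_p$, the output can be computed in $\mathsf{FP}^{\mathsf C_k\mathsf P}$. The same holds for arbitrary depth-$k$ programs of size $s$ if $p>2^s$.*

*Proof.* The case $k=0$ is clear. If $p>2^s$, every extraction can be replaced using
$$[y^a]g=-\sum_{y\in\mathbb F_p^*}y^{-a}g(y).$$
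This is valid because $a$ and $\deg g$ are less than $p-1$. So in both cases a $k$-block is a sum of exponentially many residues, each computable in $\mathsf{FP}^{\mathsf C_{k-1}\mathsf P}$ by induction. The sum of their representatives in $[0,p)$ is a function in $\#\mathsf P^{\mathsf C_{k-1}\mathsf P}\subseteq\mathsf{FP}^{\mathsf C_k\mathsf P}$. Now evaluate the program gate by gate. ∎

**Lemma 6.2.** *If $(g_n)$ has tame programs of depth $k$ and polynomial size, then the language $\bigcup_n\{x\in\{0,1\}^n:g_n(x)\ne0\}$ is in $\mathsf B_k$.*

*Proof.* Let $s$ be the size. Apply Lemma 2.1(a) with $1/M!$ treated as a variable. It shows that, for Boolean $x$, the number $(M!)^{2^s}g_n(x)$ is an integer with at most $2^{\mathrm{poly}(n)}$ bits. The nonzero integers among these $2^n$ values have at most $2^{\mathrm{poly}(n)}$ prime divisors in total.

By Chebyshev's bound, some prime $p>\max(M,2^s)$ with $\mathrm{poly}(n)$ bits divides none of them. Take $p$ and the program reduced modulo $p$ as advice, and apply Lemma 6.1. ∎

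We use three published facts.

**(F1)** Let $a$ be an integer-valued function on strings, with $a(w)$ of bit size at most $2^{\mathrm{poly}(|w|)}$. Suppose $a(w)\bmod p$ is computable in $\mathsf{FP}^{\mathsf C_k\mathsf P}$ from $w$ and a prime $p$ in binary. Then the sign and bits of $a(w)$ are computable in $\mathsf{CH}$. This is Chinese remaindering in uniform $\mathsf{TC}^0$ [HAB], scaled up as in [ABKM, proof of Theorem 4.1] and [Bü09, §3].

**(F2)** If a family is evaluable in $\mathsf{CH/poly}$, then the signs and bits of its coefficients are computable in $\mathsf{CH/poly}$. This is the unconditional part of the proof of [KP, Theorem 3].

**(F3)** A multilinear family with coefficients in $\{0,\pm1\}$ that are computable in $\mathsf{P/poly}$ lies in $\mathsf{VNP}$. This is Valiant's criterion [Val]; see [KP, Lemma 3].

**Proof of Theorem 3.** The implication 1⇒2 is trivial, 2⇒3 follows from Theorem 1(a), and 3⇒4 follows from Theorem 2.

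For 4⇒1, take pure programs for $f_n$ and replace their constants by variables. This gives integer polynomials $F_n$ with $f_n=F_n(x,\gamma_n)$. Lemma 2.1(a) bounds their degrees and coefficients. Apply Lemma 6.1 and (F1), with $w$ encoding a program and an integer point. Taking the program as advice shows that $(F_n)$ is evaluable in $\mathsf{CH/poly}$. ∎

**Proof of Theorem 4(a).** Suppose $\mathsf{V\Sigma H}=\mathsf{V\Sigma}_k$, and let $A\in\mathsf{CH/poly}$. By Lemma 3.2, the multilinear extension
$$f_n(x)=\sum_{e\in\{0,1\}^n}1_A(e)\prod_i\bigl(e_ix_i+(1-e_i)(1-x_i)\bigr)$$
lies in $\mathsf{V\Sigma H}$. So it has polynomial-size programs of depth $k$, possibly with arbitrary complex constants.

Replace these constants by variables and apply Proposition 5.1. The values of $f_n$ at integer points of polynomial bit size are integers of polynomial bit size, so they can be built from $1$. Hence a nonzero scalar multiple of $f_n$ has a tame program of depth $k+2$ and polynomial size. By Lemma 6.2, $A\in\mathsf B_{k+2}$.

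Conversely, suppose $\mathsf{CH/poly}=\mathsf B_k$. By Theorem 3, every family in $\mathsf{V\Sigma H}$ arises by substituting constants in a family evaluable in $\mathsf B_k$. By Theorem 1(a), it lies in $\mathsf{V\Sigma}_{k+1}$. ∎

**Proof of Corollary 6.** If $\mathsf{PP}\subseteq\mathsf{P/poly}$, induction on the level gives $\mathsf{CH/poly}=\mathsf{P/poly}$. Then $\mathsf{V\Sigma H}=\mathsf{VNP}_{\rm nb}$ by Theorem 4(a). This class is closed under exponential products and limits by Theorem 2.

Now let $(f_n)\in\overline{\mathsf{VNP}}$. By Theorem 3 and (F2),
$$f_n(x)=\sum_{a,b,j}\varepsilon_n(a,b,j)\,2^j\,\gamma_n^{\,b}\,x^a.$$
Here the multi-indices $a,b$ and the index $j$ have polynomially many bits, and $\varepsilon_n\in\{0,\pm1\}$ is computable in $\mathsf{P/poly}$. The terms with $|a|>\deg f_n$ sum to zero, so we discard them.

Introduce one variable for each bit of $(a,b,j)$. By (F3), the multilinear polynomial with coefficients $\varepsilon_n$ is in $\mathsf{VNP}$. We recover $f_n$ from it by substituting constants, and powers $x_i^{2^l}$ with $2^l\le\deg f_n$. Since $\deg f_n$ is polynomially bounded, $(f_n)\in\mathsf{VNP}$. ∎

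**Remark 6.3.** A pure program of fixed depth whose only constant is $1$ can be evaluated modulo $2$ in $\oplus\mathsf P$, because $\oplus\mathsf P^{\oplus\mathsf P}=\oplus\mathsf P$. The multilinear extension of a language in $\mathsf{CH}$ is evaluable in $\mathsf{CH}$. So a constant-free version of Theorem 1(a), with any bounded number of nested sums, would imply $\mathsf{CH}\subseteq\oplus\mathsf{P/poly}$.

## 7. A hard family with easy bits

**Proof of Theorem 4(b).** Let $n\ge2$, and index rows and columns by $0,\dots,n-1$. Put $K=2^{n^2}$. For a permutation $\pi$, let $w(\pi)=\sum_i\pi(i)n^i$. These numbers are distinct and less than $n^n\le K$. Define
$$Q_n(x)=\sum_\pi2^{Kw(\pi)}\prod_ix_{i,\pi(i)}^2=\operatorname{per}\bigl(2^{Kjn^i}x_{ij}^2\bigr)_{i,j}.$$
The degree is $2n$, and the coefficients have at most $K^2$ bits.

*Evaluation.* Let $\ell\ge n$ be the total length of an input consisting of $1^n$, an integer matrix $x$ and a bit position $b$. Each product $\prod_ix_{i,\pi(i)}^2$ is a nonnegative integer less than $2^{2n\ell}$. In particular, $Q_n(x)\ge0$.

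If $2n\ell>K$, then $K$ and $n!$ are polynomial in $\ell$. So the whole value can be computed in polynomial time.

If $2n\ell\le K$, the summands occupy disjoint segments of $K$ bits. Write $b=Kw+b'$ with $0\le b'<K$. From the base-$n$ digits of $w$, decide whether $w=w(\pi)$ for a permutation $\pi$. If so, output bit $b'$ of $\prod_ix_{i,\pi(i)}^2$. Otherwise output $0$. This also takes polynomial time, so $(Q_n)$ is evaluable in $\mathsf P$.

*Hardness.* Let $\psi(y)$ be the Taylor polynomial of $\sqrt{1+y}$ of degree $n$. Substitute
$$x_{ij}=2^{-Kjn^i/2}\,\psi(y_{ij}).$$
This takes $O(n^3)$ gates and only rational constants. The result agrees with $\operatorname{per}(1+y_{ij})$ in all degrees up to $n$. So its homogeneous part of degree $n$ is $\operatorname{per}_n(y)$. Computing the homogeneous parts of degree at most $n$ gate by gate multiplies the size by $O(n^2)$. Hence $L(\mathrm{per}_n)=O(n^2L(Q_n)+n^5)$. ∎
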